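# Sharp Pointwise and Spectral Convergence of Variable Bandwidth Diffusion Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berry and Harlim stated a pointwise error bound for variable bandwidth diffusion kernels on manifolds that need not be compact, and left spectral convergence open. We replace their bound by a central limit theorem with explicit variance. One of their error terms disappears, and a new one, caused by long edges into the tails of the sample, must be added. Without a tail condition their theorem fails even for Gaussian data. We then determine, apart from boundary cases, exactly when the ordered spectrum converges to that of the generator of a confining gradient flow. The admissible bandwidths form a window of logarithmic width, outside which the spectral gap collapses. For the Ornstein–Uhlenbeck process in dimension $d\le5$, a suitable bandwidth gives eigenvalue errors $N^{-2/(d+4)+o(1)}$, the rate known on compact manifolds.

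## 1. Introduction

Laplacian eigenmaps and diffusion maps [3, 10] approximate a differential operator by evaluating a kernel on pairs of sample points. When the sampling density $q$ varies strongly, it is common to let the bandwidth vary too [21], and to use
$$K(x,y)=h\Big(\frac{|x-y|^2}{\epsilon\rho(x)\rho(y)}\Big).\tag{1}$$
Limiting operators for variable bandwidths were identified in [20]. Berry and Harlim [4], extending Singer [19], stated a pointwise error bound for the density-normalized matrix built from (1). To control the tails of $q$ on non-compact manifolds, they proposed $\rho=q^\beta$ with $\beta<0$.

The compact theory has since advanced considerably. Cheng and Wu [8] and Cheng, Tan and Wu [7] treated nearest-neighbor bandwidths, and [7] reaches the pointwise rate $N^{-2/(d+6)}$ up to logarithms. Pointwise central limit theorems for fixed bandwidth without density normalization appear in [15, 2]. Spectral convergence holds for nearest-neighbor graphs [6], and for fixed bandwidth the eigenvalue rate is $N^{-2/(d+4)}$ up to logarithms [9, 13]. These results assume that $q$ is bounded below. The spectral bounds of [12] similarly depend on the smallest mass of a ball.

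Less is known without compactness. Pointwise consistency for compactly supported kernels of fixed bandwidth is proved in [16]. The closest spectral result is due to Ding and Hu [11], for Gaussian samples and a fixed radius. They prove convergence of eigenvalues, without a rate, after discarding a random number of small eigenvalues. The sparseness of Gaussian extremes, which produces such eigenvalues, was studied by Penrose [18].

The main contribution of this paper is a sharp non-compact theory for the matrix of [4]. We find its pointwise error, and we show when its eigenvalues converge in order, with none discarded.

Section 2 states the results, Section 3 applies them to the Ornstein–Uhlenbeck process, and Section 4 lists what remains open. The proofs are in three appendices.

## 2. Main Results

Let $\mathcal M\subset\mathbb R^n$ be a smooth embedded $d$-manifold without boundary. Let $q,\rho>0$ be smooth, and let $x_1,\dots,x_N$ be independent with density $q$. We assume that $h\ge0$ is Lipschitz, $h(0)>0$, and $h(s)+|h'(s)|\le Ce^{-cs}$. Put
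$$m_0=\int_{\mathbb R^d}h(|z|^2)\,dz,\qquad m_2=\tfrac12\int_{\mathbb R^d}z_1^2h(|z|^2)\,dz,\qquad r=\sqrt\epsilon\,\rho,\qquad t=\log N.$$
Subscripts denote values at sample points. The matrix of [4] and its limit are
$$Lf(x_i)=\frac{m_0}{m_2r_i^2}\,\frac{\sum_jK_{ij}\hat q_j^{-\alpha}(f_j-f_i)}{\sum_jK_{ij}\hat q_j^{-\alpha}},\qquad \hat q_j=\frac{D_j}{m_0Nr_j^d},\qquad D_j=\sum_lK_{jl},$$
$$\mathcal Lf=\Delta f+\nabla\log\big(q^{2-2\alpha}\rho^{d+2}\big)\cdot\nabla f .$$
Throughout, $N\to\infty$ and
$$N^{\delta-2/d}\le\epsilon\le N^{-\delta}\quad\text{for some }\delta>0.\tag{2}$$
Theorem 1 of [4] asserts that
$$Lf-\mathcal Lf=O\Big(\epsilon,\ \frac{q^{1/2}\rho^{-d/2}}{\sqrt N\epsilon^{2+d/4}},\ \frac{|\nabla f|\,q^{-(1/2-2\alpha+2d\alpha)}\rho^{-(d/2+1)}}{\sqrt N\epsilon^{1/2+d/4}}\Big).\tag{3}$$

**Theorem 1.** *Let $\alpha\le1$ and let $f$ be smooth. Suppose that $\int\rho^p(1+|f|)\,q\,dV<\infty$ for some $p$ with*
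$$\theta:=p-\tfrac d2-\max\big(0,\,1+\tfrac{\alpha d}2\big)>0 .$$
*Then, for each fixed $i$,*
$$Lf(x_i)=\mathcal Lf(x_i)+\frac{\xi_N}{\sqrt{Nq(x_i)\rho(x_i)^{d+2}\epsilon^{1+d/2}}}+O_P\big(\epsilon+\epsilon^\theta t^C\big).$$
*The pair $(x_i,\xi_N)$ converges in law to $(x_i,\,c_\alpha|\nabla f(x_i)|Z)$, where $Z$ is an independent standard normal variable and*
$$c_\alpha=m_2^{-1}\|\psi-\alpha\,\psi*H\|_{L^2(\mathbb R^d)}>0,\qquad \psi(z)=z_1h(|z|^2),\qquad H(z)=h(|z|^2)/m_0 .$$

Thus the middle term of (3) is unnecessary, and the power of $q$ in the fluctuation is $-1/2$ for every $\alpha$. Where $\nabla f\neq0$, consistency holds exactly when $N\epsilon^{1+d/2}\to\infty$. If $\theta>1$, the error can be made $O_P(N^{-2/(d+6)})$, whereas (3) gives at best $N^{-2/(d+12)}$.

The term $\epsilon^\theta$ has no counterpart in (3), but it cannot be removed. From now on let $\rho=q^\beta$ with $\beta<0$, and put
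$$P=-1/\beta,\qquad \theta_*=P-1-\tfrac d2(1+\alpha).$$

**Proposition 1.** *Let $q$ be the standard Gaussian on $\mathbb R^d$, $P>d/2$ and $N\ge\epsilon^{-P-\delta}$. Let $f\in C_c^\infty$ satisfy $0\le f\le1$, with $f=1$ on the unit ball. Conditionally on $|x_i|<1/2$, we have $\mathcal Lf(x_i)=0$ and, with probability tending to one,*
$$|Lf(x_i)|\ge\epsilon^{\max(\theta_*,-1)+o(1)}.$$

Here every $p<P$ is admissible. So for $\alpha\ge-2/d$ the exponent $\theta$ in Theorem 1 is optimal, and convergence can fail when it is negative.

We now turn to the spectrum. Write $q=e^{-U}$ and choose
$$\alpha=\tfrac12-\tfrac{d+2}{2P},$$
so that $\mathcal L=\Delta-\nabla U\cdot\nabla$ generates the gradient flow with invariant density $q$. We make the following assumption.

**(H)** $\mathcal M$ is connected, non-compact, closed in $\mathbb R^n$ and of positive reach, and $U\to\infty$ at infinity. There are $0<\kappa\le1$ and $\nu\in\mathbb R$ such that, for large $U$ and $s$,
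$$|\nabla U|\asymp U^\kappa,\qquad|\nabla^2U|\le CU^\kappa,\qquad \operatorname{vol}\{s\le U\le s+1\}\asymp s^\nu .$$

Put $\zeta=d+\nu/\kappa$. If $U$ equals $c|x|^\ell$ plus smooth lower-order terms on $\mathbb R^d$, with $\ell>1$ and correspondingly lower-order derivatives, then (H) holds with $\zeta=\ell(d-1)/(\ell-1)$.

Under (H), the operator $-\mathcal L$ on $L^2(q)$ has discrete spectrum $0=\lambda_0<\lambda_1\le\cdots$. Let $\lambda_0^N\le\lambda_1^N\le\cdots$ be the eigenvalues of $-L$. For a corresponding eigenvector $u^k$ with $\sum_i(u_i^k)^2=N$, let
$$e_k=\inf\Big\{\Big(\frac1N\sum_i|u^k_i-\phi(x_i)|^2\Big)^{1/2}:\ \phi\in L^2(q),\ -\mathcal L\phi=\lambda_k\phi\Big\}.$$

Near the most extreme sample points, $q$ varies on the scale $1/g$ and the bandwidth is about $S/g$, where
$$g=t^\kappa,\qquad S=g\sqrt\epsilon\,(Nt^\nu)^{1/P}.$$
Passing to a subsequence if necessary, assume that $a=\lim\log S/\log g\in[-\infty,\infty]$ exists. A finite value of $a$ means that
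$$\epsilon=N^{-2/P}(\log N)^{2\kappa(a-1)-2\nu/P+o(1)}.$$

**Theorem 2.** *Assume (H), and consider the inequalities*
$$\text{(i) } a<1,\qquad\text{(ii) } aP>\zeta,\qquad\text{(iii) } 1-a+a\theta_*>\zeta/2 .$$

*(a) If all three hold, then $\lambda_k^N\to\lambda_k$ and $e_k\to0$ in probability for every $k$.*

*(b) If the first of them to fail is strictly reversed, then $\lambda_1^N\to0$ in probability.*

Each inequality excludes one kind of spurious eigenvector. If (i) fails, extreme points have large bandwidth and hence small jump rate. If (ii) fails, some points are almost isolated. If (iii) fails, a single outlier receives too much weight for its neighbors to pass on to the bulk. When $\alpha\ge0$, (iii) follows from (i) and (ii).

**Theorem 3.** *Assume (H), (i) and (ii). Suppose also that $\mathcal M=\mathbb R^d$, $P>d+2$, and $|\nabla^jU|\le C_j(1+|U|)^{C_j}$ for all $j$. For every $k$ and $\tau>0$, with probability tending to one,*
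$$|\lambda_k^N-\lambda_k|\le N^\tau\Big(\epsilon+\frac1{N\epsilon^{1+d/2}}\Big),\qquad e_k\le N^\tau\Big(\epsilon+\frac1{\sqrt{N\epsilon^{1+d/2}}}\Big).$$

## 3. Application to Ornstein–Uhlenbeck processes

Let $q$ be the standard Gaussian on $\mathbb R^d$. Then $\kappa=1/2$, $\nu=d/2-1$ and $\zeta=2d-2$.

Consider first $\beta=-1/2$, the choice made in [4]. For the generator, $\alpha=-d/4$, which gives $\theta_*=5/8$ when $d=1$ and $\theta_*=1/2$ when $d=2$. The pointwise error therefore need not be $O(\epsilon)$, however large a power of $1/\epsilon$ the sample size is. For the Laplacian in dimension three, $\alpha=-1/4$ and $\theta_*=-1/8$. With $N=\epsilon^{-10}$, the right side of (3) tends to zero, while the error in Proposition 1 diverges.

For the spectrum of the generator, (2) and (i)–(iii) can be satisfied together exactly when $|\beta|<\beta_d$:

| $d$ | $1$ | $2$ | $3$ | $\ge4$ |
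|---|---|---|---|---|
| $\beta_d$ | $1$ | $(7-\sqrt{17})/8$ | $(21-\sqrt{201})/30$ | $1/(2d-2)$ |

The entries for $d=2$ and $d=3$ solve $\theta_*=d-1$.

For $\beta=-1/2$ and $d\ge2$, the gap collapses for every $\epsilon$ satisfying (2). For $\beta=-1/2$, $d=1$ and $\epsilon=N^{-1}(\log N)^c$, the spectrum converges if $|c|<1/2$ and the gap collapses if $|c|>1/2$. Inside this window the pointwise error diverges.

A milder bandwidth function does better. For $d\le5$, take $\beta=-1/(d+4)$ and $(2d-2)/(d+4)<a<1$. Theorem 3 then gives eigenvalue errors $N^{-2/(d+4)+o(1)}$. For $d\le7$, the choice $\beta=-1/(d+6)$ gives eigenvector errors $N^{-2/(d+6)+o(1)}$.

## 4. Conclusion

Variable bandwidths can recover the ordered spectrum on a non-compact manifold at polynomial rates, provided that $\epsilon$ is matched to the most extreme sample points.

We have not decided the boundary cases of Theorem 2, or whether $\theta$ is optimal when $\alpha<-2/d$. The spectral results cover only the normalization that gives the generator with invariant density $q$. All results concern the full matrix with a given smooth $\rho$, as in Theorem 1 of [4]. The experiments in [4] also estimate $\rho$ and truncate to nearest neighbors, and we do not analyze those steps.

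## Appendix A. Expansion of the continuous operators

The formula below is the local expansion of [4]. We give a short proof with a fourth-order remainder.

**Lemma 1.** *Let $x$ range over a compact set, let $\delta_0$ be small, and put*
$$G_\epsilon F(x)=r(x)^{-d}\int_{|y-x|<\delta_0}K(x,y)F(y)\,dV(y).$$
*For smooth $F$ we have $G_\epsilon F=m_0F+\epsilon\mathcal AF+O(\epsilon^2)$, where $\mathcal A$ is a second-order operator with smooth coefficients. For smooth $f$ and $w>0$,*
$$G_\epsilon(wf)-fG_\epsilon w=m_2r^2w\big(\Delta f+\nabla\log(w^2\rho^{d+2})\cdot\nabla f\big)+O(\epsilon^2).\tag{A.1}$$
*The constants depend only on $h$ and on local bounds for finitely many derivatives of the data.*

*Proof.* For $y=\exp_xv$, write
$$\frac{|x-y|^2}{\rho(x)\rho(y)}=v\cdot R(x,v)v,$$
where $R$ is smooth and symmetric and $R(x,0)=\rho(x)^{-2}I$. In the coordinates $z=R^{1/2}v$, the kernel is $h(|z|^2/\epsilon)$, and $dV=\rho(x)^dJ(x,z)\,dz$ with $J(x,0)=1$. Expand $FJ$ to fourth order. Odd terms integrate to zero. This gives the expansion and shows that $\mathcal A$ has principal part $m_2\rho^2\Delta$.

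Since $K$ is symmetric, $\rho^d\mathcal A$ is formally symmetric. Hence $\rho^d\mathcal AF=m_2\operatorname{div}(\rho^{d+2}\nabla F)+V_0F$ for some function $V_0$. Computing $\mathcal A(wf)-f\mathcal Aw$ gives (A.1). ∎

## Appendix B. Convergence rates for the discrete operators

To prove Theorem 1, take $i=1$ and write $x=x_1$. It suffices to work on the event that $x$ lies in a fixed compact set. Let $B$ and $B'$ be the parts of $\mathcal M$ within $\delta_0$ and $2\delta_0$ of $x$, and let $\mu=N\epsilon^{d/2}$. Then $Lf(x)=\mathcal N/\mathcal D$, where
$$\mathcal N=\frac{\sum_jK_{1j}\hat q_j^{-\alpha}(f_j-f(x))}{m_2Nr(x)^{d+2}q(x)^{1-\alpha}},\qquad \mathcal D=\frac{\sum_jK_{1j}\hat q_j^{-\alpha}}{m_0Nr(x)^dq(x)^{1-\alpha}} .$$

### B.1. The contribution of distant points

If $x_j\notin B$, the argument of $h$ in $K_{1j}$ is at least $c/(\epsilon\rho_j)$. Note also that $p>\alpha d$.

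If moreover $\epsilon\rho_j\le t^{-2}$, then $K_{1j}\le Ce^{-ct^2}(\epsilon\rho_j)^{p-\alpha d}$. Since $h(0)\le D_j\le CN$, we have $\hat q_j^{-\alpha}\le CN^{|\alpha|}r_j^{\alpha d}$. By the moment assumption, these terms contribute less than any power of $1/N$.

For the other distant points we use $\alpha\le1$, which gives the deterministic bound
$$\frac1N\sum_iK_{ij}\hat q_j^{-\alpha}=(D_j/N)^{1-\alpha}(m_0r_j^d)^\alpha\le Cr_j^{\alpha d}.$$
By exchangeability,
$$\mathbb E\,\frac1N\sum_{j:\,\epsilon\rho_j>t^{-2}}K_{1j}\hat q_j^{-\alpha}(1+|f_j|)\le C\int_{\epsilon\rho>t^{-2}}r^{\alpha d}(1+|f|)\,q\le t^C\epsilon^{p-\alpha d/2}.$$
So the points outside $B$ contribute $O_P(\epsilon^\theta t^C)$ to $\mathcal N$ and $\mathcal D$. We drop them from both sums.

Distant points also affect $\hat q_j$ for $x_j\in B$. Write
$$\hat q_j=\bar q(x_j)(1+\varepsilon_j)+\eta(x_j),$$
where
$$\bar q(y)=\frac{\int_{B'}K(y,z)q(z)\,dV(z)}{m_0r(y)^d},\qquad \eta(y)=\frac{\sum_{x_l\notin B'}K(y,x_l)}{m_0Nr(y)^d}.$$
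Bernstein's inequality gives $\max_j|\varepsilon_j|\le C\sqrt{t/\mu}$ with probability tending to one.

For $y\in B$ and $z\notin B'$, the bound $h(s)+s|h'(s)|\le Cs^{-p}$ gives $K+|\nabla_yK|\le C(\epsilon\rho(z))^p$. Hence the $C^{0,1}(B)$ norm of $\eta$ satisfies $\|\eta\|=O_P(\epsilon^{p-d/2})=O_P(\epsilon^\theta)$. It follows that
$$\hat q_j=\bar q(x_j)(1+\varepsilon_j)\Big(1+\frac{\eta(x)}{q(x)}\Big)\Big(1+O\big(\|\eta\|\,(|x_j-x|+\epsilon+\sqrt{t/\mu})\big)\Big).$$
The factor containing $\eta(x)$ cancels in $\mathcal N/\mathcal D$. The last factor changes $\mathcal N$ and $\mathcal D$ by
$$O_P\big(\|\eta\|(1+\sqrt{t/(\mu\epsilon)})\big)=O_P(\epsilon^\theta)+o_P((\mu\epsilon)^{-1/2}).$$
We may therefore set $\eta=0$.

### B.2. The local fluctuation

Condition on $x$. We now have $\mathcal D=1+O_P(\epsilon+\sqrt{t/\mu})$ and $\mathcal N=N^{-1}\sum_jF(x_j)(1+\varepsilon_j)^{-\alpha}$, where
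$$F(y)=\frac{1_B(y)K(x,y)\bar q(y)^{-\alpha}(f(y)-f(x))}{m_2r(x)^{d+2}q(x)^{1-\alpha}} .$$
By Lemma 1, $\bar q=q+\epsilon\mathcal Aq/m_0+O(\epsilon^2)$. Applying (A.1) with $w=q\,(q+\epsilon\mathcal Aq/m_0)^{-\alpha}$ gives $\mathbb EF=\mathcal Lf(x)+O(\epsilon)$.

Since $\mathbb E|F|=O(\epsilon^{-1/2})$, replacing $(1+\varepsilon_j)^{-\alpha}$ by $1-\alpha\varepsilon_j$ costs $O_P(\epsilon^{-1/2}t/\mu)=o_P((\mu\epsilon)^{-1/2})$. Next,
$$\varepsilon_j=\frac1N\sum_{l\ne1,j}\big(\omega(x_j,x_l)-1\big)+O(1/\mu),\qquad \omega(y,z)=\frac{1_{B'}(z)K(y,z)}{m_0r(y)^d\bar q(y)} .$$
Apply the Hoeffding decomposition to $N^{-2}\sum_{j\neq l}F(x_j)(\omega(x_j,x_l)-1)$. Its degenerate part has second moment at most
$$CN^{-2}\,\mathbb E\big[F^2(\omega-1)^2\big]=O(\mu^{-2}\epsilon^{-1}).$$
Therefore
$$\mathcal N=\mathbb EF+\frac1N\sum_{l\ge2}\big(Y(x_l)-\mathbb EY\big)+o_P((\mu\epsilon)^{-1/2}),\qquad Y(z)=F(z)-\alpha\int F(y)\omega(y,z)q(y)\,dV(y).$$

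Choose coordinates with $\nabla f(x)$ along the first axis. At $z=\exp_x(r(x)v)$,
$$m_2\,q(x)\,r(x)^{d+1}Y(z)\longrightarrow|\nabla f(x)|\,(\psi-\alpha\psi*H)(v),$$
with an exponentially decaying majorant. Thus $q(x)r(x)^{d+2}\operatorname{Var}Y\to c_\alpha^2|\nabla f(x)|^2$. Lindeberg's condition holds because $|Y|\le C\epsilon^{-(d+1)/2}$ and $\mu\to\infty$. Dividing by $\mathcal D$ gives the expansion.

Finally, $\hat\psi$ is analytic and nonzero, and $\hat H$ is analytic and nonconstant. So $\hat\psi(1-\alpha\hat H)$ is not identically zero, and $c_\alpha>0$. ∎

### B.3. Proof of Proposition 1

The set $\{t^2\le\epsilon\rho\le2t^2\}$ has probability $\epsilon^{P+o(1)}$, so it contains $N\epsilon^{P+o(1)}$ sample points. These satisfy $|x_j|^2\asymp t$. Hence $K_{jl}\ge h(0)/2$ for every $x_l$ in the unit ball. It follows that $D_j\asymp N$ and $\hat q_j=\epsilon^{d/2+o(1)}$.

The part $W_0$ of $\sum_jK_{ij}\hat q_j^{-\alpha}$ coming from $\{f=0\}$ is therefore at least $N\epsilon^{P-\alpha d/2+o(1)}$. On the support of $f$ we have $\hat q_j\asymp1$, by B.1 with any $p\in(d/2,P)$. So the remaining part $W_1$ is $O_P(N\epsilon^{d/2})$. All terms in the numerator of $Lf(x_i)$ are nonpositive, and thus
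$$|Lf(x_i)|\ge\frac c\epsilon\,\frac{W_0}{W_0+W_1}.$$
This is the claimed bound. ∎

## Appendix C. Spectral convergence

Statements about the sample hold with probability tending to one. Put $\Lambda=\log t$ and $\sigma=gr$. We write $X\lessapprox Y$ for $X\le C\Lambda^CY$, and $X\approx Y$ for the two-sided bound. The constant $\delta>0$ may change from line to line.

Interpolation and variational comparison are standard in the compact case [5, 14]. The new work is the control of the extreme sample points.

### C.1. Preliminaries

Positive reach gives $\ell_0>0$ such that $\mathcal M$, within distance $\ell\le\ell_0$ of any of its points, is a graph with uniformly bounded first and second derivatives, of volume $\asymp\ell^d$. Consequently
$$|U(x)-U(y)|\le Cg|x-y|\qquad\text{if }|x-y|\le\ell_0\text{ and }U(x)\le2t .$$
The set $\{s\le U\le s+1\}$ contains a ball of radius $cs^{-\kappa}$, so $\zeta\ge0$.

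For large $s$, the divergence theorem gives $\int_{U\le s}\operatorname{div}(v^2q\nabla U)\ge0$. Since $\Delta U=o(|\nabla U|^2)$, Cauchy–Schwarz yields the Hardy inequality
$$\int_{U\le s}|\nabla U|^2v^2q\le C\int_{U\le s}|\nabla v|^2q+C\int_{U\le s_0}v^2q,\tag{C.1}$$
with $C$ and $s_0$ independent of $s$. With Rellich's theorem, this shows that $\mathcal L$ has discrete spectrum.

Define
$$w_{ij}=\frac{K_{ij}(\hat q_i\hat q_j)^{-\alpha}}{m_2N^2\epsilon^{1+d/2}},\qquad M_i=\frac{m_2}{m_0}r_i^2\sum_jw_{ij},$$
$$E(u)=\frac12\sum_{i,j}w_{ij}(u_i-u_j)^2,\qquad M(u)=\sum_iM_iu_i^2 .$$
Then $-L$ is self-adjoint for $M$, with Rayleigh quotient $E/M$. With $\mu_*=S^Pg^{-\zeta}$, the definitions give
$$2\alpha P=P-d-2,\qquad\epsilon^{1+d/2}=r^{d+2}q^{1-2\alpha},\qquad Nq=\mu_*g^d\sigma^{-P}.\tag{C.2}$$
In particular, $\mu(x):=Nqr^d=\mu_*\sigma^{d-P}$.

The *layer at $s$* is the set $\{s\le\sigma<e^{1/P}s\}$. If $|\log(s/S)|=o(t)$, the expected number of sample points in it, or in $\{\sigma\ge s\}$, is $\asymp(S/s)^P$. So all sample points have $\sigma_i\le\Lambda S$, and the number in the layer at $S/\Lambda$ tends to infinity.

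If $a$ is finite, (2) forces $P>d$, and hence $-1/d<\alpha<1/2$. Put $\gamma=\alpha(2P-d)=2\theta_*-P$. With $y=P-d>0$, we have $2P(P+\gamma-d+1)=4y^2+(3d-2)y$. Therefore
$$P+\gamma>d-1,\qquad 2+P-\gamma=d+4+\alpha d>0.\tag{C.3}$$

### C.2. Edges and degrees

Assume $a<1$. We restrict all counts to $\{\sigma\le\Lambda S\}$, where $r\le t^{-\delta}$. Fix a large constant $A$. Call $\{\sigma\le t^{-A}\}$ the *core* and its complement the *rim*. The estimates below remain valid if thresholds on $\sigma$ are multiplied by constants.

Call $i,j$ *linked* if $|x_i-x_j|\le t\sqrt{r_ir_j}$. Unlinked pairs have $K_{ij}\le Ce^{-ct^2}$, and all $\hat q_i$ and $r_i$ lie between $N^{-C}$ and $N^C$. Their total weight at $i$ is thus at most $N^{-C'}w_{ii}$ for every $C'$, and we ignore them. If $x_i$ is in the core and $j$ is linked to $i$, then $|U_i-U_j|\le Cgt^{1-A/2}\to0$.

Suppose now that $a$ is finite. The rim, even after enlargement by a constant factor, contains at most $t^C$ sample points. There $h(0)\le D_j\le t^C$, and ratios of the $\hat q_j$ are at most $t^C$.

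Call $i,j$ *close* if $|x_i-x_j|\le\Lambda\sqrt{r_ir_j}$. At a rim point $i$, pairs that are not close have total weight at most $t^{-C'}w_{ii}$ for every $C'$.

A close pair is *short* if $\sigma_i\sigma_j\le\Lambda^{-2}$, and *long* otherwise. A short pair has $|x_i-x_j|\le1/g$, so $\sigma_i\asymp\sigma_j$. Thus every close pair satisfies
$$\sigma_j\gtrapprox\min(\sigma_i,1/\sigma_i).\tag{C.4}$$
By (C.2), given $x_i$, the expected number of other close points in the layer at $s$ is
$$\lessapprox\mu_*\sigma_i^{d/2}s^{d/2-P}.\tag{C.5}$$
The expected number in that layer within distance $C\Lambda/g$ of $x_i$ is $\lessapprox\mu_*s^{-P}$.

There are at most $t^C$ rim points and $O(\Lambda)$ rim layers. By Chernoff's bound, the actual counts are therefore $\lessapprox1+{}$these bounds, simultaneously for all rim points and layers.

Let $\ell(x)=c_0\min(r(x),1/g)$ with $c_0$ small. Put $Q(s)=s^{-P}$ for $s\le1$ and $Q(s)=s^{P-d}$ for $s\ge1$.

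**Lemma 2.** *Assume (i) and (ii).*

*(a) If $\sigma(x)\le C\Lambda^4$ and $c\,\ell(x)\le\ell'\le1/g$, the ball of radius $\ell'$ about $x$ contains $\asymp Nq(x)\ell'^d$ sample points.*

*(b) In the core, $\hat q_i\asymp q_i$ and $M_i\asymp1/N$. On compact sets, $\hat q_i/q_i\to1$ and $NM_i\to1$ uniformly.*

*(c) For close pairs with a point in the rim,*
$$w_{ij}\approx\frac{g^2}{N\mu_*}K_{ij}\big(Q(\sigma_i)Q(\sigma_j)\big)^{-\alpha}.$$

*(d) If $\sigma_i>\Lambda^4$, there is a set $B_i$ of $\approx\mu_*\sigma_i^P$ indices $j$ such that*
$$\sigma_j\asymp\Lambda^4/\sigma_i,\qquad|x_i-x_j|\le C\Lambda/g,\qquad w_{ij}\approx\frac{g^2\sigma_i^{-\gamma}}{N\mu_*}.$$

*Proof.* By (ii), $\mu_*\ge t^\delta$. For large $A$ we have $\mu(x)\ge t^2$ in the core.

For (a), use a net of balls with radii a small multiple of $\ell(x)$. The core needs at most $N^C$ balls, each with expected count at least $ct^2$. The rest needs at most $t^C$ balls, each with expected count at least $t^\delta$. Chernoff's bound and a union bound give (a).

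In the core, $q$ and $r$ vary by factors $1+o(1)$ across linked pairs. Bernstein's inequality gives $D_i\asymp\mu(x_i)$, and on compact sets it gives $D_i=(m_0+o(1))\mu(x_i)$. With (C.2), this proves (b).

In the rim we claim that $D_i\approx\mu_*\sigma_i^dQ(\sigma_i)$. The upper bound follows by summing the counts (C.5) over the layers allowed by (C.4). For $\sigma_i\le\Lambda^4$, the lower bound follows from (a).

For $\sigma_i>\Lambda^4$, follow $-\nabla U$ from $x_i$ to a point $y$ with $\sigma(y)=\Lambda^4/\sigma_i$. The potential drops by $O(\Lambda)$, so the path has length $O(\Lambda/g)$. Let $B_i$ index the sample points within $1/g$ of $y$. By (a), $|B_i|\approx\mu_*\sigma_i^P$. For $j\in B_i$ we have $|x_i-x_j|^2/(r_ir_j)=O(\Lambda^{-2})$, so $K_{ij}\ge h(0)/2$. This proves the claim.

Hence $\hat q_i\approx N^{-1}\mu_*g^dQ(\sigma_i)$. Parts (c) and (d) now follow from (C.2). ∎

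Parts (a)–(d) and (C.3) also give
$$M_i\gtrapprox1/N\ \text{ for all }i,\qquad M_i\gtrapprox\sigma_i^{2+P-\gamma}/N\ \text{ if }\sigma_i>\Lambda^4.\tag{C.6}$$

### C.3. No mass escapes to infinity

For $u\in\mathbb R^N$, define on $\Omega=\{\sigma\le2\Lambda^4\}$
$$\tilde u=\frac{\sum_i\chi_iu_i}{\sum_i\chi_i},\qquad\chi_i(x)=\Big(1-\frac{|x-x_i|}{\ell(x_i)}\Big)_+ .$$
Let $J(x)=\{i:|x_i-x|\le2\ell(x)\}$ and $V(x)=|J|^{-2}\sum_{i,j\in J}(u_i-u_j)^2$.

For small $c_0$, the set $J(x)$ contains every $i$ with $\chi_i(x)>0$, and $K_{ij}\ge h(0)/2$ on $J\times J$. By Lemma 2(a), $\sum_i\chi_i\asymp|J|\asymp Nq\ell^d$. Since $\nabla\tilde u=\sum_i(u_i-\tilde u)\nabla\chi_i/\sum_i\chi_i$, Cauchy–Schwarz gives
$$\ell^2|\nabla\tilde u|^2+|J|^{-1}\sum_{i\in J}(u_i-\tilde u)^2\le CV.\tag{C.7}$$

A given pair lies in $J(x)$ for a set of $x$ of volume $O(\ell^d)$. Its weight is $\asymp(N^2q\ell^{d+2})^{-1}$ in the core, and the same holds with $\approx$ throughout $\Omega$. Therefore
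$$\int_{\rm core}\ell^{-2}Vq\le CE(u),\qquad\int_\Omega\ell^{-2}Vq\lessapprox E(u).\tag{C.8}$$
Jensen's inequality gives $\int_{\rm core}\tilde u^2q\le CM(u)$.

Finally, let $I$ be any set of indices with $\sigma_i\le\Lambda^4$. Integrating (C.7) gives
$$\frac1N\sum_{i\in I}u_i^2\le C\int_{\bigcup_{i\in I}B(x_i,\ell(x_i))}(\tilde u^2+V)\,q.\tag{C.9}$$

**Lemma 3.** *Assume (i)–(iii). Uniformly over $u$ with $E(u)+M(u)\le1$, and for large fixed $R$,*
$$\sum_{\rm core,\ U_i>R}M_iu_i^2\le CR^{-2\kappa}+o(1),\qquad\sum_{\rm rim}M_iu_i^2\le t^{-\delta}.$$

*Proof.* Apply (C.1) to $\tilde u$ on the slightly enlarged core. Together with (C.7)–(C.9), this gives the first bound. Applying (C.1) on $\Omega$ instead, and using $|\nabla U|\asymp g$ on the rim, gives
$$\frac1N\sum_{\rm rim,\ \sigma_i\le\Lambda^4}u_i^2\lessapprox g^{-2}.\tag{C.10}$$

*Reduction to inward edges.* If $r_j>r_i$, then
$$r_i^2u_i^2\le2r_j^2u_j^2+2t^{-\delta}(u_i-u_j)^2.$$
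So it suffices to bound $\sum_{\rm rim}M_i^\downarrow u_i^2$, where
$$M_i^\downarrow=r_i^2\sum_{j\text{ close to }i,\ r_j\le r_i}w_{ij}.$$
If $\sigma_i\le\Lambda^4$, then (C.4) gives $\sigma_j\approx\sigma_i$ for these $j$. By Lemma 2(c), $NM_i^\downarrow\lessapprox\sigma_i^{2+d-P+2\alpha P}=1$. These points are therefore covered by (C.10).

*The outermost points.* Let $\sigma=\sigma_i>\Lambda^4$. The inward close points satisfy $1/\sigma\lessapprox\sigma_j\le\sigma$, and we claim that
$$\sum_jQ(\sigma_j)^{-\alpha}\lessapprox\mu_*\sigma^{(1-\alpha)P}.$$
For $\alpha\le0$, there are $\lessapprox\mu_*\sigma^P$ terms, each with $Q(\sigma_j)\lessapprox\sigma^P$.

For $\alpha>0$, use $Q(s)^{-\alpha}\le s^{\alpha P}$. The layer at $s$ then contributes $\lessapprox s^{\alpha P}+\mu_*\sigma^{d/2}s^{-1-P/2}$. Since $\alpha<1/2$ and $(1-\alpha)P=P/2+d/2+1$, both terms obey the claimed bound.

By Lemma 2(c) and (d), it follows that
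$$M_i^\downarrow\lessapprox\sigma_i^{2+P-\gamma}/N\approx r_i^2\sum_{j\in B_i}w_{ij}.$$
Now $u_i^2\le2(u_i-u_j)^2+2u_j^2$, so
$$\sum_{\sigma_i>\Lambda^4}M_i^\downarrow u_i^2\lessapprox t^{-\delta}E(u)+\sum_ju_j^2\sum_{i:\,j\in B_i}r_i^2w_{ij}.$$

For fixed $j$, the indices $i$ in the last sum have $\sigma_i\asymp\sigma:=\Lambda^4/\sigma_j$ and lie within $C\Lambda/g$ of $x_j$. There are $\lessapprox1+\mu_*\sigma^{-P}$ of them, and each contributes $\approx\sigma^{2-\gamma}/(N\mu_*)$. Every such $j$ is covered by (C.10). The last term is therefore
$$\lessapprox g^{-2}\max_{1\le\sigma\le S}\big(\sigma^{2-\gamma}/\mu_*+\sigma^{2-\gamma-P}\big).$$
By (C.3), the second summand contributes at most $S^2/g^2$, which is at most $t^{-\delta}$ by (i). The first is largest at an endpoint. At $\sigma=1$ it contributes at most $g^{-2}$. At $\sigma=S$ it contributes $g^{\zeta-2+2a-2a\theta_*+o(1)}$, which is at most $t^{-\delta}$ by (iii). ∎

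### C.4. Proof of Theorem 2(a)

For $f\in C_c^\infty$, Lemmas 1 and 2(b) and Bernstein's inequality give $E(f)\to\int|\nabla f|^2q$ and $M(f)\to\int f^2q$. Since $\mathcal M$ is complete, $C_c^\infty$ is dense in $H^1(q)$. The min–max principle gives $\limsup\lambda_k^N\le\lambda_k$.

For the converse we argue along subsequences on which the high-probability events eventually hold almost surely. Let $u=u^N$ have bounded $E$ and $M$. By (C.7), (C.8) and Rellich's theorem, a further subsequence of $\tilde u$ converges in $L^2_{\rm loc}$ to some $\phi\in H^1(q)$.

Fix a large $R$. Partition $\{U\le R\}$ into cells of diameter at most $\sqrt\epsilon/t$ and volume at least $c(\sqrt\epsilon/t)^d$. By (2) and Chernoff's bound, each cell contains $(1+o(1))N\int_{\rm cell}q$ sample points. Split each cell into parts of equal $q$-measure, one for each of its sample points. Let $v=u_i$ on the part assigned to $x_i$.

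On that part, $|v-\tilde u|^2\le C|J|^{-1}\sum_{j\in J}(u_i-u_j)^2$. Hence $\|v-\tilde u\|_{L^2}^2\le C\epsilon E(u)$, and $v\to\phi$ in $L^2(\{U\le R\})$. With Lemmas 2(b) and 3, this shows that $M(u)\to\int\phi^2q$. The same holds for inner products.

Next let $h_\tau=(h-\tau)_+$, and define
$$E_\tau(v)=\frac1{2m_2\epsilon^{1+d/2}}\iint_{\{U\le R\}^2}h_\tau\Big(\frac{|x-y|^2}{r(x)r(y)}\Big)(v(x)-v(y))^2\big(q(x)q(y)\big)^{1-\alpha}.$$
The function $h_\tau$ has compact support, and the cells have diameter $o(\sqrt\epsilon)$. So $E(u)\ge(1-o(1))E_\tau(v)$.

For $f\in C_c^\infty(\{U<R\})$ we have $E_\tau(v)\ge2E_\tau(v,f)-E_\tau(f)$. By (A.1) for $h_\tau$, with $w=q^{1-\alpha}$,
$$E_\tau(v,f)\to-b_\tau\int\phi\,\mathcal Lf\,q,\qquad b_\tau=m_2(h_\tau)/m_2(h),$$
and likewise for $E_\tau(f)$. Let $\tau\to0$ and take the supremum over $R$ and $f$. This gives
$$\liminf E(u)\ge\int|\nabla\phi|^2q .$$

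Apply this to $M$-orthonormal eigenvectors $u^0,\dots,u^k$. Their limits $\phi^0,\dots,\phi^k$ are orthonormal, and $\int|\nabla\phi^l|^2q\le\liminf\lambda_l^N\le\lambda_l$. By induction on $l$, each $\phi^l$ is an eigenfunction with eigenvalue $\lambda_l$, and $\lambda_l^N\to\lambda_l$.

By Lemma 3 and (C.6), the empirical mass $N^{-1}\sum_{U_i>R}(u_i^k)^2$ is small for large $R$. The same is true for $\phi^k$, by the law of large numbers on the finite-dimensional eigenspace. Together with $v\to\phi^k$, this gives $e_k\to0$. ∎

### C.5. Proof of Theorem 2(b)

If two sample points each satisfy $\sum_{j\ne i}w_{ij}/M_i\to0$, then $\lambda_1^N\to0$. This follows from min–max on the span of their indicator vectors.

**The case $a>1$.** Points in the layer at $S/\Lambda$ have $r_i\to\infty$. For them, $\sum_jw_{ij}/M_i=m_0/(m_2r_i^2)\to0$.

**The case $a<1$ and $aP<\zeta$.** Suppose first that $a=-\infty$. Then all sample points lie in the core, and $r_i$ is smaller than any power of $1/t$. For a point in the layer at $S/\Lambda$, the expected number of other linked points is at most $C\Lambda^Pt^{-\nu}(tr_i)^d\to0$.

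Suppose next that $a$ is finite. Consider the layer at $s=\min(1,S)t^{-\tau}$, which lies in the rim for large $A$. By (C.4) and (C.5), the expected number of other points close to a point of this layer is $\lessapprox\mu_*s^{d-P}$. For $\tau=0$, this equals $g^{aP-\zeta+o(1)}$ if $a\ge0$, and $g^{ad-\zeta+o(1)}$ if $a<0$. Both exponents are negative, so the expectation tends to zero for small $\tau>0$.

In either case the number of points in the layer tends to infinity. By Markov's inequality, most of them have no other linked point in the first case, and no other close point in the second. The bounds on the remaining weights in C.2 give $\sum_{j\ne i}w_{ij}/M_i\to0$ at such points.

**The case where (i) and (ii) hold and (iii) is strictly reversed.** Here $\gamma<0$ and $\alpha<0$, and Lemma 2 applies. Let $i$ be the first index in the layer at $S/\Lambda$. Given $i$ and $x_i$, the other points are independent, with densities at most $2q$. Put
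$$f(x)=\Phi\Big(\frac{|x-x_i|^2}{\Lambda^2r_i\,r(x)}\Big),$$
where $\Phi$ is Lipschitz with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

As in (C.4), $\sigma\gtrapprox1/S$ on the support of $f$, and hence $|\nabla f|\lessapprox g$. Close pairs containing $i$ contribute nothing to $E(f)$, and pairs that are not close are negligible. For the other pairs, we replace $w_{jl}$ by its upper bound from Lemma 2(c) and take expectations.

Fix $x_j$ in the support of $f$ and in the layer at $s$. By (C.5), its close points in the layer at $s'$ have expected total weight
$$\lessapprox\frac{g^2}N\,s^{d/2}s'^{\,d/2-P}\big(Q(s)Q(s')\big)^{|\alpha|}.$$
This decreases in $s'$, because $|\alpha|<1$.

Long pairs have $s'\gtrapprox1/s$. They contribute $\lessapprox g^2s^{P-\gamma}/N$ if $s\ge1$, and $\lessapprox g^2s^{P+\gamma}/N\le g^2/N$ if $s\le1$. Short pairs have weight $\lessapprox g^2s^{-2}/N$ and $(f_j-f_l)^2\lessapprox s^2$, so they contribute $\lessapprox g^2/N$.

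It remains to count the points $x_j$. Since $|\nabla^2U|\le Cg$, the function $U$ has slope at least $cg$ along one coordinate direction in a fixed small ball about $x_i$. A layer therefore meets $B(x_i,\ell')$, for small $\ell'$, in volume at most $C\ell'^{\,d-1}/g$. So the expected number of points in the support of $f$ and in the layer at $s$ is
$$\lessapprox\mu_*s^{-P}(Ss)^{(d-1)/2}.$$

Summing over $1/S\lessapprox s\lessapprox S$, and using (C.3) and Markov's inequality, we obtain
$$E(f)\lessapprox\frac{g^2\mu_*}N\big(S^P+S^{d-1-\gamma}\big)\lessapprox\frac{g^2\mu_*S^P}N .$$
By (C.6), $M(f)\ge M_i\gtrapprox S^{2+P-\gamma}/N$. Hence
$$E(f)/M(f)\le g^{2-2a+2a\theta_*-\zeta+o(1)}\to0 .$$
The support of $f$ has mass at most $t^C/N$, while the total mass is bounded below. Subtracting the mean of $f$ therefore changes $M(f)$ by a factor $1-o(1)$, and $\lambda_1^N\to0$. ∎

### C.6. Proof of Theorem 3

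Here $N^{o(1)}$ denotes a factor bounded by $N^\tau$ for every fixed $\tau>0$. Let $\phi$ be a unit eigenfunction with eigenvalue $\lambda=\lambda_k$.

*Growth of $\phi$.* We use Agmon's method [1]. For $W=\frac{1-\tau}2\min(U,R)$, the eigenvalue equation and the substitution $v=e^{U/2}v_0$ give, respectively,
$$\int|\nabla(e^W\phi)|^2q=\int(\lambda+|\nabla W|^2)e^{2W}\phi^2q,\qquad\int|\nabla v|^2q\ge\int\big(\tfrac14|\nabla U|^2-\tfrac12\Delta U\big)v^2q .$$
Take $v=e^W\phi$ and let $R\to\infty$. This yields $\int\phi^2e^{-\tau U}<\infty$ for every $\tau>0$. Interior elliptic estimates on balls of radius $(1+|U|)^{-C}$ then show that every derivative of $\phi$ is $O(e^{\tau U})$ for every $\tau>0$.

Let $f=\chi\phi$, where $\chi$ is a smooth function of $U$ equal to $1$ for $\sigma\le t^{-A}/8$ and to $0$ for $\sigma\ge t^{-A}/4$. The derivatives of $f$ are $N^{o(1)}$. Both $f-\phi$ and $(\mathcal L+\lambda)f$ have $L^2(q)$ norm at most $N^{-1/2+o(1)}$. No rim point is linked to the support of $f$.

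*Uniform estimates in the core.* Dilate by a fixed power $t^{C_1}$ about a core point $x$. The derivatives of $U$ needed in Lemma 1 then become bounded on the unit ball. Lemma 1 applies with $\epsilon$ replaced by $t^{2C_1}r(x)^2$, uniformly in $x$. For large $A$, all linked points lie in this ball.

Write $\mu_i=\mu(x_i)$. Bernstein's inequality shows that $\hat q_j$ has relative fluctuation $O(\sqrt{t/\mu_j})$. Applying it also to the sums over $j$ gives, at every core point,
$$NM_i=1+O\big(t^C(r_i^2+\mu_i^{-1/2})\big),$$
$$\frac N2\sum_jw_{ij}(f_j-f_i)^2=|\nabla f(x_i)|^2+O\big(N^{o(1)}(r_i^2+\mu_i^{-1/2})\big),$$
$$|Lf(x_i)-\mathcal Lf(x_i)|\le N^{o(1)}\big(r_i^2+(\mu_ir_i^2)^{-1/2}\big).$$
The exponent $C$ in the first line does not depend on $A$. So for large $A$ the denominator of $Lf$ stays bounded below.

Each of $r^2$, $r^4$, $\mu^{-1/2}$ and $(\mu r^2)^{-1}$ is a multiple of a power of $q$. Its product with $q$ is thus largest either at the minimum of $U$ or on the boundary of the core. On that boundary the product is at most $t^C/N$, and the core has volume at most $t^C$. Markov's and Chebyshev's inequalities now give
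$$\|(L+\lambda)f\|_M\le\delta_1:=N^{o(1)}\big(\epsilon+(N\epsilon^{1+d/2})^{-1/2}\big),$$
$$|E(f)-\lambda M(f)|\le\delta_2:=N^{o(1)}\big(\epsilon+(N\epsilon^{d/2})^{-1/2}\big),$$
and $M(f)\to1$. By polarization, these hold uniformly over the unit sphere of the eigenspace.

*From residuals to eigenvalues.* We finish with the Kato–Temple argument [17]. By Theorem 2, the number of eigenvalues of $-L$ near $\lambda$ equals the multiplicity of $\lambda$, and all other eigenvalues stay a fixed distance away. Let $\Pi$ be the spectral projection for this cluster. Then
$$\|f-\Pi f\|_M\le C\delta_1,\qquad\big|\langle f-\Pi f,(L+\lambda)(f-\Pi f)\rangle_M\big|\le C\delta_1^2 .$$
So $\phi\mapsto\Pi f$ is a bijection from the eigenspace onto the range of $\Pi$. Choose $\phi$ so that $\Pi f$ is a multiple of $u^k$. Then $|\lambda_k^N-\lambda|\le C(\delta_2+\delta_1^2)$. The eigenvalue bound follows because
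$$2(N\epsilon^{d/2})^{-1/2}\le\epsilon+(N\epsilon^{1+d/2})^{-1}.$$
Finally, (C.6) converts the bound on $f-\Pi f$ to the empirical norm. Replacing $f$ by $\phi$ costs $N^{-1/2+o(1)}$, which gives the bound on $e_k$. ∎

## References

1. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton, 1982.
2. E. Bae, W. Polonik, Kernel smoothing on manifolds, arXiv:2601.16777.
3. M. Belkin, P. Niyogi, Laplacian eigenmaps for dimensionality reduction and data representation, *Neural Comput.* 15 (2003).
4. T. Berry, J. Harlim, Variable bandwidth diffusion kernels, *Appl. Comput. Harmon. Anal.* 40 (2016); arXiv:1406.5064.
5. D. Burago, S. Ivanov, Y. Kurylev, A graph discretization of the Laplace–Beltrami operator, *J. Spectr. Theory* 4 (2014).
6. J. Calder, N. García Trillos, Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs, arXiv:1910.13476.
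7. X. Cheng, Y. Tan, N. Wu, Improved convergence rate of kNN graph Laplacians: differentiable self-tuned affinity, arXiv:2410.23212.
8. X. Cheng, H.-T. Wu, Convergence of graph Laplacian with kNN self-tuned kernels, arXiv:2011.01479.
9. X. Cheng, N. Wu, Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation, arXiv:2101.09875.
10. R. Coifman, S. Lafon, Diffusion maps, *Appl. Comput. Harmon. Anal.* 21 (2006).
11. X. Ding, Y. Hu, On the edge eigenvalues of sparse random geometric graphs, arXiv:2509.07372.
12. V. Divol, Spectral stability of empirical metric-measure Laplacians, arXiv:2608.23150.
13. N. García Trillos, C. Li, R. Venkatraman, Minimax rates for the estimation of eigenpairs of weighted Laplace–Beltrami operators on manifolds, arXiv:2506.00171.
14. N. García Trillos, D. Slepčev, A variational approach to the consistency of spectral clustering, *Appl. Comput. Harmon. Anal.* 45 (2018).
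15. E. Giné, V. Koltchinskii, Empirical graph Laplacian approximation of Laplace–Beltrami operators: large sample results, arXiv:math/0612777.
16. M. Hein, J.-Y. Audibert, U. von Luxburg, Graph Laplacians and their convergence on random neighborhood graphs, arXiv:math/0608522.
17. T. Kato, On the upper and lower bounds of eigenvalues, *J. Phys. Soc. Japan* 4 (1949).
18. M. Penrose, Extremes for the minimal spanning tree on normally distributed points, *Adv. Appl. Probab.* 30 (1998).
19. A. Singer, From graph to manifold Laplacian: the convergence rate, *Appl. Comput. Harmon. Anal.* 21 (2006).
20. D. Ting, L. Huang, M. Jordan, An analysis of the convergence of graph Laplacians, arXiv:1101.5435.
21. L. Zelnik-Manor, P. Perona, Self-tuning spectral clustering, *Adv. Neural Inf. Process. Syst.* 17 (2004).
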